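\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\H{{\mathbb H}}
\def\O{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\poly{{\mathcal P}}
\def\a{{\mathfrak a}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Effective partial fraction decompositions]{Effective partial fraction decompositions \\ via Koszul complexes}
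\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pole orders, and bound the numerators, that are needed in Leinartas's partial fraction decomposition in several variables. If $\sum e_j/b_j\leq 1$, then $1/(F_1^{e_1}\cdots F_m^{e_m})$ is a sum of fractions whose denominators are products of algebraically independent $F_j^{b_j}$, and no numerator has larger degree than its denominator. The condition on the $b_j$ is optimal. There are versions for Newton polytopes and for integer coefficients, and an asymptotically sharp degree bound when the factors of each denominator must also have a common zero. The proofs rest on a vanishing theorem for the Koszul complex of a matroid.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Partial fractions reduce questions about a rational function to questions about functions with simpler poles. In one variable this comes at no cost: the orders of the poles do not increase, and a proper fraction splits into proper fractions. Our aim is to find the cost in several variables.

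Let $K$ be a field and let $F_1,\ldots,F_m$ be nonconstant polynomials in $K[z_1,\ldots,z_n]$. They need not be irreducible or distinct. For tuples $e=(e_1,\ldots,e_m)$ and $b=(b_1,\ldots,b_m)$ of positive integers and $S\subseteq\{1,\ldots,m\}$ we write
\[
F^e=\prod_{j=1}^mF_j^{e_j},\qquad F_S^b=\prod_{j\in S}F_j^{b_j},\qquad |e|=e_1+\cdots+e_m .
\]
We call $S$ \emph{independent} if the $F_j$, $j\in S$, are algebraically independent over $K$. Such a set has at most $n$ elements. In 1978 Leinartas \cite{Lei} proved the following; see Raichev \cite{Rai} for arbitrary fields.

\smallskip
\noindent
\emph{For every $e$ there are a tuple $b$ and polynomials $G_S$ such that
\begin{equation}\label{pf}
\frac{1}{F^e}=\sum_{S\text{ independent}}\frac{G_S}{F_S^b}.
\end{equation}
One can arrange that only those $S$ occur for which the $F_j$, $j\in S$, have a common zero in $\overline K^{\,n}$.}
\smallskip

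An arbitrary rational function is decomposed by multiplying \eqref{pf} by its numerator. The theorem is used in the asymptotics of multivariate generating functions \cite{RW} and in computations of Feynman integrals \cite{Mey, BWWXZ, HvM}. The effective problem is to decide how large the $b_j$ and the degrees of the $G_S$ have to be.

Leinartas removes one factor at a time by means of an algebraic relation among the factors. Each step may raise the pole orders by as much as the degree of the relation, which is $d^n$ for $n+1$ general polynomials of degree $d$. Much work has gone into making the procedure practical, by smaller relations and Gr\"obner bases \cite{BWWXZ,HvM} or by special methods for linear factors \cite{FK}. The only bound for nonlinear factors that we know of which does not involve their degrees comes from a consequence of the Brian\c con-Skoda Theorem \cite{BS} due to Hochster, see \cite{HJKS}:

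\smallskip
\noindent
\emph{If $m=n+1$, then
\begin{equation}\label{hochster}
(F_1\cdots F_{n+1})^n\in(F_1^{n+1},\ldots,F_{n+1}^{n+1}).
\end{equation}}

Thus the reciprocal of a product of $n+1$ factors is a sum of fractions with $n$ factors and poles of order $n+1$. Hochster-Jeffries-KC-Singh \cite{HJKS} recently showed that the exponent is optimal in suitable positive characteristics. Iterating \eqref{hochster} brings $m$ factors down to $n$, but with pole orders up to $(n+1)^{m-n}e_j$.

Our main result shows that pole orders linear in $|e|$ suffice, and that the fractions can at the same time be taken proper.

\begin{thm}\label{main}
Assume that
\begin{equation}\label{cond}
\frac{e_1}{b_1}+\cdots+\frac{e_m}{b_m}\leq 1 .
\end{equation}
Then there are polynomials $G_S$ that satisfy \eqref{pf} and
\begin{equation}\label{proper}
\deg G_S\leq \deg F_S^b .
\end{equation}
\end{thm}

For example, one can take all $b_j$ equal to $|e|$, or $b_j=me_j$. These numbers depend neither on $n$ nor on the degrees of the $F_j$, and nothing is assumed about the zeros of the $F_j$ at infinity. For $m=n+1$, $e_j=1$, and $b_j=n+1$ we get \eqref{hochster} with a degree bound. Over $\C$ that special case can also be read off from the division theorem on $\P^n$ of Andersson \cite{A}; see also Ein-Lazarsfeld \cite{EL}.

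\smallskip

The condition \eqref{cond} is necessary as well as sufficient.

\begin{thm}\label{sharp}
Assume that $\sum e_j/b_j>1$.
\begin{enumerate}
\item[(a)] Over every field there are $F_1,\ldots,F_m$ for which no polynomials $G_S$ satisfy \eqref{pf}.
\item[(b)] If $m\geq3$ and $p$ is a large enough prime, then there are such $F_j$ in $\F_p[z_1,\ldots,z_{m-1}]$ that are irreducible and pairwise non-proportional.
\end{enumerate}
\end{thm}

Theorem \ref{main} is a special case of a statement about supports. By $\supp F$ we mean the set of exponents of the monomials that occur in a Laurent polynomial $F$.

\begin{thm}\label{sparse}
Let $F_1,\ldots,F_m$ be nonconstant Laurent polynomials over $K$, and let $\poly_j\subset\R^n$ be a lattice polytope that contains $\supp F_j$ and the origin. If \eqref{cond} holds, then there are Laurent polynomials $G_S$ that satisfy \eqref{pf} and
\begin{equation}\label{support}
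\supp G_S\subseteq\sum_{j\in S}b_j\poly_j .
\end{equation}
\end{thm}

In particular, for polynomials one can have \eqref{proper} for the degree in each variable and for the total degree simultaneously.

\smallskip

So far we have not asked that the factors of each denominator have a common zero. This second requirement of Leinartas, and only this one, forces exponential degrees.

\begin{thm}\label{zeros}
Let $n\geq 2$ and $d\geq3$.
\begin{enumerate}
\item[(a)] If $\deg F_j\leq d$ and \eqref{cond} holds, then there is a decomposition \eqref{pf} in which the factors of each denominator have a common zero in $\overline K^{\,n}$ and
\[
\deg G_S\leq\deg F_S^b+|e|\,d^n .
\]
\item[(b)] There are $F_1,\ldots,F_n$ of degree $d$ with the following property. If $e=(k,1,\ldots,1)$ and $b$ is arbitrary, then every decomposition \eqref{pf} in which the factors of each denominator have a common zero contains a term with
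\[
\deg G_S\geq\deg F_S^b+(|e|-n+1)\,d^n-|e|\,d .
\]
\end{enumerate}
\end{thm}

The ratio of the two excess terms tends to $1$ when $n$ is fixed and $k$ and $d$ tend to infinity.

\smallskip

Finally, for forms with integer coefficients no numerical denominators are needed. Here independence is taken over $\Q$.

\begin{thm}\label{integer}
Let $F_1,\ldots,F_m\in\Z[z_1,\ldots,z_n]$ be nonconstant forms. Assume that \eqref{cond} holds and that $b_j\deg F_j$ is the same for all $j$. Then there are forms $G_S\in\Z[z_1,\ldots,z_n]$ that satisfy \eqref{pf}.
\end{thm}

For forms of equal degree one can thus take $b_j=|e|$. Some hypothesis is necessary, see Example \ref{exZ}.

\smallskip

Here is an outline of the proofs. Put $w_j=F_j^{-b_j}$. Condition \eqref{cond} says that $1/F^e$ is a geometric mean of $1,w_1,\ldots,w_m$. It therefore becomes a section of $\O(1)$ once we blow up a compactification $X$ of affine space so that $(1:w_1:\cdots:w_m)$ defines a morphism to $\P^m$. On $\P^m$ we consider the part of the Koszul complex of the coordinates that is indexed by independent sets. Restricted to the image of $X$, it has $k$th homology supported in dimension less than $k$, because matroids are shellable. Hence the obstruction to writing $1/F^e$ in terms of independent sets vanishes, for all these sets at once, and no iteration is needed. It remains to descend to $X$ and to use that certain line bundles on $X$ have no higher cohomology.

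Several of the ingredients are known. Proving Brian\c con-Skoda theorems with a Koszul complex on a blow-up goes back to Lipman-Teissier \cite{LT}. We descend from the blow-up by a splitting in the derived category, as Ma-McDonald-R.G.-Schwede \cite{MMRS} do. Controlling supports through vanishing theorems on a toric compactification is the method of Castryck-Denef-Vercauteren \cite{CDV} and Wulcan \cite{W} for sparse membership problems. The new step is Proposition \ref{vanishing}, together with its use in Theorem \ref{basic}.

We do not settle one refinement. If $K$ has characteristic zero and the $F_j$ are required to be distinct irreducible polynomials, then Theorem \ref{sharp} does not apply. For $e=(1,\ldots,1)$ we then know the best common pole order only up to a factor $2$, see Example \ref{exlinear}.

Section \ref{koszul} contains the vanishing theorem, and Section \ref{background} recalls what we need about modifications and toric varieties. In Section \ref{basicsec} we prove a decomposition theorem on an arbitrary regular variety. The results above are proved in Section \ref{results}. Section \ref{discussion} treats the size of the resulting computations and some examples.

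\section{Koszul complexes of matroids}\label{koszul}

In Sections \ref{koszul}--\ref{basicsec}, $\Lambda$ denotes a field or $\Z$. Complexes are indexed homologically, so that $C_k$ sits in cohomological degree $-k$, and $\H^0$ denotes hypercohomology in degree $0$.

\subsection{Matroids}
Let $M$ be a matroid on a finite ordered set $E$, with rank function $\rk$. The example to have in mind is algebraic independence in a field extension, where the rank is the transcendence degree, see \cite[Section~6.7]{Ox}. The independent sets of $M$ form a simplicial complex. It is shellable, see \cite{Bj}, and this has the following consequence.

\begin{lma}\label{shell}
Consider the augmented chain complex, over any field, of the independent sets of a matroid of rank $r$, with a set of cardinality $k$ placed in degree $k$. Its homology vanishes in all degrees $k\neq r$.
\end{lma}

\subsection{The complex}
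Let $\P^E$ be the projective space over $\Lambda$ with homogeneous coordinates $y_i$, $i\in E$. For $k\geq0$ put
\[
C_k=\bigoplus_{\substack{T\text{ independent}\\ |T|=k}}\O(1-k)\,\varepsilon_T,
\qquad
\partial\varepsilon_T=\sum_{l=1}^k(-1)^{l-1}y_{t_l}\,\varepsilon_{T\setminus\{t_l\}},
\]
where $T=\{t_1<\cdots<t_k\}$. This is a subcomplex of the Koszul complex of the $y_i$, twisted by $\O(1)$. Let $C'$ be the complex with $C'_k=C_{k+1}$ for $k\geq0$. The last differential of $C$ is then an augmentation
\[
\alpha\colon C'\to\O(1),\qquad \varepsilon_{\{i\}}\mapsto y_i .
\]

For $\emptyset\neq I\subseteq E$ and a closed subscheme $V\subseteq\P^E$, let $V_I$ be the locally closed set of points of $V$ at which $y_i\neq0$ precisely for $i\in I$. The next lemma is a Hochster-type computation, cf. \cite{AAH}.

\begin{lma}\label{fiber}
If $x\in V_I$, then the homology sheaves $\HH_k$ of $C|_V$ vanish at $x$ for $k<\rk I$.
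\end{lma}

\begin{proof}
Over the local ring $\O_{V,x}$ the complex $C$ is the direct sum of an exact complex and a minimal one. The $k$th term of the minimal complex has rank $\dim H_k(C\otimes\kappa(x))$, where $\kappa(x)$ is the residue field. It is thus enough to show that $H_k(C\otimes\kappa(x))=0$ for $k<\rk I$.

The differential of $C\otimes\kappa(x)$ only removes elements of $I$ from $T$. So this complex is a direct sum of subcomplexes, one for each independent set $U\subseteq E\setminus I$, spanned by the $\varepsilon_T$ with $T\setminus I=U$. The sets $T\cap I$ that occur are the independent sets of the matroid $(M/U)|I$, whose rank is $\rk(I\cup U)-|U|$. Since $y_i(x)\neq0$ for $i\in I$, we can rescale the $\varepsilon_T$ so that the subcomplex becomes the augmented chain complex of this matroid, shifted by $|U|$. By Lemma \ref{shell} it has homology only in degree $\rk(I\cup U)$, which is at least $\rk I$.
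\end{proof}

\subsection{A vanishing theorem}
We say that $M$ \emph{bounds} $V$ if, for every nonempty $I\subseteq E$, all fibers of $V_I\to\Spec\Lambda$ have dimension at most $\rk I-1$. The empty set has dimension $-1$.

\begin{prop}\label{vanishing}
If $M$ bounds $V$, then $\alpha\colon C'|_V\to\O_V(1)$ has a right inverse in the derived category of $V$.
\end{prop}

\begin{proof}
By Lemma \ref{fiber} the support of $\HH_k$ lies in the union of the $V_I$ with $\rk I\leq k$. Its fibers over $\Spec\Lambda$ therefore have dimension at most $k-1$. By \cite[Corollary~III.11.2]{Har},
\[
H^k\big(V,\HH_k(-1)\big)=0\quad\text{for all }k\geq0 .
\]
These groups are the terms of total degree $0$ in the hypercohomology spectral sequence of $C|_V(-1)$. Hence
\[
\Hom_{D(V)}\big(\O_V(1),C|_V\big)=\H^0\big(V,C|_V(-1)\big)=0 .
\]
Up to signs, $C$ is the cone of $\alpha$. Apply $\Hom_{D(V)}(\O_V(1),-)$ to the triangle $C'|_V\to\O_V(1)\to C|_V$. It follows that the identity of $\O_V(1)$ factors through $\alpha$.
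\end{proof}

Trading the dimension of the support of $\HH_k$ against $k$ in this way is a familiar device in regularity theory, cf. \cite{GLP}.

\section{Modifications and toric varieties}\label{background}

\subsection{Descent from a modification}
The following lemma is due to Bhatt, see \cite[Lemma~3.16]{LV}. We recall its short proof.

\begin{lma}\label{split}
Let $\pi\colon Y\to X$ be a proper birational morphism of integral schemes of finite type over $\Lambda$, with $X$ regular. Then $\O_X\to R\pi_*\O_Y$ has a left inverse $\tau$ in the derived category of $X$.
\end{lma}

\begin{proof}
The complex $A=R\pi_*\O_Y$ is bounded with coherent cohomology, and so it is perfect. The product on $A$ gives a morphism $A\to R\mathcal{H}om(A,A)$. Let $\tau$ be its composition with the trace. Then $\O_X\to A\to\O_X$ is multiplication by the trace of the identity of $A$. This is a regular function on $X$. It equals $1$ on the dense open set over which $\pi$ is an isomorphism, and hence everywhere.
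\end{proof}

If $B$ is a bounded complex of vector bundles on $X$, then $R\pi_*\pi^*B=B\otimes R\pi_*\O_Y$ by the projection formula. Thus $\tau$ induces a map
\begin{equation}\label{retract}
\tau_B\colon\H^0(Y,\pi^*B)\to\H^0(X,B)
\end{equation}
that is natural in $B$ and is a left inverse of the pullback.

\subsection{Line bundles on toric varieties}\label{toric}
We refer to \cite[\S\S6--8]{Dan} for the following facts, which hold over any field $K$. Given lattice polytopes $\poly_1,\ldots,\poly_m$ in $\R^n$, there is a smooth projective toric variety $X$ whose fan refines the normal fans of all the $\poly_j$. Each primitive ray generator $\rho$ of the fan corresponds to a prime divisor $D_\rho$. Put
\[
D_j=\sum_\rho\Big(-\min_{u\in\poly_j}\langle u,\rho\rangle\Big)D_\rho .
\]
Then $D_j$ is effective if $0\in\poly_j$. For integers $c_j\geq0$ the line bundle $\O(\sum c_jD_j)$ is globally generated, and
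\begin{equation}\label{sections}
H^0\Big(X,\O\big(\textstyle\sum c_jD_j\big)\Big)=\big\{G:\supp G\subseteq\textstyle\sum c_j\poly_j\big\},
\end{equation}
where $G$ ranges over Laurent polynomials. By Demazure's vanishing theorem,
\begin{equation}\label{demazure}
H^q\Big(X,\O\big(\textstyle\sum c_jD_j\big)\Big)=0\quad\text{for }q\geq1 .
\end{equation}

\section{The basic result}\label{basicsec}

Let $X$ be a regular integral scheme that is quasi-projective and flat over $\Lambda$. Let $w_i$, $i\in E$, be nonzero rational functions on $X$, and let $\a=\sum\O_Xw_i$ be the fractional ideal that they generate. A rational function $\varphi$ is \emph{integral over} $\a$ if it locally satisfies an equation $\varphi^\nu+a_1\varphi^{\nu-1}+\cdots+a_\nu=0$ with $a_l\in\a^l$. Let $V\subseteq\P^E$ be the closure of the image of the rational map $(w_i)_{i\in E}$, with its reduced structure.

\begin{thm}\label{basic}
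Let $M$ be a matroid on $E$ that bounds $V$. For each $S\subseteq E$ let $L_S$ be an invertible subsheaf of the sheaf of rational functions on $X$. Assume that
\begin{enumerate}
\item[(i)] $L_S\subseteq L_T$ if $S\subseteq T$,
\item[(ii)] $w_i\in H^0(X,L_{\{i\}})$ for all $i\in E$,
\item[(iii)] $H^q(X,L_S)=0$ for all $S$ and all $q\geq1$.
\end{enumerate}
If $\varphi$ is integral over $\a$, then
\[
\varphi\in\sum_{S\text{ basis of }M}H^0(X,L_S).
\]
\end{thm}

\begin{proof}
Let $\pi\colon Y\to X$ be the normalization of the closure of the graph of the rational map $X\dashrightarrow V$, and let $g\colon Y\to V$ be the second projection. Then $\a\O_Y$ is invertible, and $g^*\O(1)$ is identified with $\a\O_Y$ in such a way that $g^*y_i=w_i$. By (i) and (ii) we have $\a\subseteq L_E$. Since $X$ and $Y$ are normal and $\varphi$ is integral over $\a$, it is a global section of $L_E$ on $X$ and of $\a\O_Y$ on $Y$.

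The right inverse in Proposition \ref{vanishing} can be pulled back to $Y$. As $C'$ consists of vector bundles, its derived pullback is $g^*C'$. We conclude that
\begin{equation}\label{step1}
\varphi\in\operatorname{im}\big(\H^0(Y,g^*C')\to H^0(Y,\a\O_Y)\big).
\end{equation}

Next we compare $g^*C'$ with a complex on $X$. Let $S_1,\ldots,S_r$ be the bases of $M$, and for nonempty $A\subseteq\{1,\ldots,r\}$ put $S_A=\bigcap_{a\in A}S_a$. Let $C'(S_A)$ be the subcomplex of $C'$ spanned by the $\varepsilon_T$ with $T\subseteq S_A$. For $p,k\geq0$ define
\[
N_{p,k}=\bigoplus_{|A|=p+1}g^*C'(S_A)_k,\qquad\qquad B_p=\bigoplus_{|A|=p+1}L_{S_A}.
\]
In both cases the differential in $p$ is the alternating sum of the inclusions obtained by omitting one element of $A$. This makes $N$ a double complex on $Y$ and $B$ a complex on $X$. Summation gives augmentations $\Tot N\to g^*C'$ and $B\to L_E$.

Fix a nonempty independent set $T$. The $\varepsilon_T$-component of $N_{\bullet,|T|-1}$ is a line bundle tensored with the chain complex of the full simplex on $\{a:T\subseteq S_a\}$. This set is nonempty, since $T$ is contained in a basis. Hence $\Tot N\to g^*C'$ is a quasi-isomorphism.

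Define $\psi\colon\Tot N\to\pi^*B$ as follows. It is zero on $N_{p,k}$ for $k\geq1$. On the summand $\bigoplus_{i\in S_A}\O_Y\varepsilon_{\{i\}}$ of $N_{p,0}$ it sends $\varepsilon_{\{i\}}$ to $w_i$, which is a section of $\pi^*L_{S_A}$ by (i) and (ii). The map $\psi$ commutes with the differentials in $p$. It kills the image of $N_{p,1}\to N_{p,0}$, because $w_iw_j-w_jw_i=0$. So $\psi$ is a map of complexes. Moreover the two compositions
\[
\Tot N\to g^*C'\to\a\O_Y\subseteq\pi^*L_E,\qquad\qquad\Tot N\xrightarrow{\ \psi\ }\pi^*B\to\pi^*L_E
\]
agree, since both send $\varepsilon_{\{i\}}\in N_{0,0}$ to $w_i$. Together with \eqref{step1} this gives
\[
\pi^*\varphi\in\operatorname{im}\big(\H^0(Y,\pi^*B)\to H^0(Y,\pi^*L_E)\big).
\]

Now apply the natural left inverse \eqref{retract} to the map $B\to L_E$. We find that $\varphi$ lies in the image of $\H^0(X,B)\to H^0(X,L_E)$. By (iii) the terms of $B$ have no higher cohomology, and so $H^0(X,B_0)\to\H^0(X,B)$ is surjective. Since $B_0=\bigoplus_aL_{S_a}$, the theorem follows.
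\end{proof}

To check that $M$ bounds $V$ we will use the following observation. For nonempty $J\subseteq E$, regard $\P^J$ as a coordinate subspace of $\P^E$, and let $V^J\subseteq\P^J$ be the closure of the image of $(w_i)_{i\in J}$.

\begin{lma}\label{dimension}
If $I\subseteq J$, then $V_I\subseteq V^J$. The dimension of every fiber of $V^J\to\Spec\Lambda$ equals the transcendence degree, over the fraction field of $\Lambda$, of the field generated by the $w_i/w_j$ with $i,j\in J$.
\end{lma}

\begin{proof}
The linear projection $\P^E\dashrightarrow\P^J$ is defined on an open set that contains $\P^J$, and it is the identity on $\P^J$. It maps the generic point of $V$ into $V^J$. Hence it maps every point of $V$ at which it is defined into $V^J$, and the first claim follows. The second claim is clear for the generic fiber. Since $V^J$ is integral and dominates $\Spec\Lambda$, it is flat and projective over $\Lambda$, and so all its fibers have the same dimension.
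\end{proof}

\section{Results and proofs}\label{results}

Throughout this section we put
\[
w_j=F_j^{-b_j},\qquad\varphi=1/F^e,\qquad\nu=b_1\cdots b_m,\qquad k_j=\nu e_j/b_j ,
\]
and $k_0=\nu-k_1-\cdots-k_m$. Then
\begin{equation}\label{mean}
\varphi^\nu=w_1^{k_1}\cdots w_m^{k_m},
\end{equation}
and \eqref{cond} means that $k_0\geq0$. For $I\subseteq\{1,\ldots,m\}$ let $\varrho(I)$ be the transcendence degree of the $F_j$, $j\in I$. It is also the transcendence degree of the $w_j$, $j\in I$.

\subsection{Proper and sparse decompositions}

\begin{proof}[Proof of Theorem \ref{sparse}]
Let $\Lambda=K$, and let $X$ and $D_j$ be as in Section \ref{toric}. Let $E=\{0,1,\ldots,m\}$ and $w_0=1$. Let $M$ be the matroid on $E$ in which $S$ is independent if $S\setminus\{0\}$ is independent in the sense of the introduction. Thus $\rk I=\varrho(I)$ if $0\notin I$, and $\rk I=\varrho(I\setminus\{0\})+1$ if $0\in I$.

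We claim that $M$ bounds $V$. Given $I$, let $J=I\cup\{0\}$. By Lemma \ref{dimension}, $V_I$ is contained in the irreducible variety $V^J$, which has dimension $\varrho(I\setminus\{0\})$. If $0\in I$, this number is $\rk I-1$. If $0\notin I$, then $V_I$ lies in the hyperplane $y_0=0$. This hyperplane does not contain $V^J$, and so $\dim V_I\leq\varrho(I)-1=\rk I-1$. The claim follows.

Put $Z_0=0$ and $Z_j=b_j(\Div F_j+D_j)$ for $j\geq1$, and let
\[
L_S=\O\Big(\sum_{j\in S}Z_j\Big).
\]
We check the assumptions of Theorem \ref{basic}. Since $\supp F_j\subseteq\poly_j$, the divisors $Z_j$ are effective, which gives (i). Since $0\in\poly_j$, the divisor $\Div w_j+Z_j=b_jD_j$ is effective for $j\geq1$. Also $w_0\in H^0(X,\O_X)$, so (ii) holds. With $S'=S\setminus\{0\}$, multiplication by $F_{S'}^b$ is an isomorphism from $L_S$ onto $\O(\sum_{j\in S'}b_jD_j)$. Hence (iii) follows from \eqref{demazure}, and by \eqref{sections},
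\[
H^0(X,L_S)=\Big\{G/F_{S'}^b:\ \supp G\subseteq\sum_{j\in S'}b_j\poly_j\Big\}.
\]

By \eqref{mean} we have $\varphi^\nu=w_0^{k_0}w_1^{k_1}\cdots w_m^{k_m}\in\a^\nu$, so $\varphi$ is integral over $\a$. Theorem \ref{basic} now gives \eqref{pf} and \eqref{support}.
\end{proof}

The proof shows that it suffices to use the maximal independent sets in \eqref{pf}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{sparse} with $\poly_j=(\deg F_j)\Sigma$, where $\Sigma$ is the convex hull of the origin and the unit vectors. Then \eqref{support} says that $G_S$ is a polynomial of degree at most $\sum_{j\in S}b_j\deg F_j$.
\end{proof}

\subsection{Integer coefficients}

\begin{proof}[Proof of Theorem \ref{integer}]
Let $\Lambda=\Z$, $X=\A^n_\Z$, and $E=\{1,\ldots,m\}$, and let $M$ be the matroid with rank function $\varrho$. The $w_j$ are homogeneous of the same nonzero degree. Their ratios are thus homogeneous of degree $0$, and each $w_j$ is transcendental over the field of such functions. It follows that the ratios $w_i/w_j$, $i,j\in I$, generate a field of transcendence degree $\varrho(I)-1$. By Lemma \ref{dimension} with $J=I$, the matroid $M$ bounds $V$.

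Let $L_S=\O_X\cdot(1/F_S^b)$. Then (i) and (ii) are clear, and (iii) holds since $X$ is affine. By \eqref{mean},
\[
\varphi^\nu=F_1^{b_1k_0}\cdot w_1^{k_0+k_1}w_2^{k_2}\cdots w_m^{k_m}\in\a^\nu .
\]
Theorem \ref{basic} gives \eqref{pf} with $G_S\in\Z[z_1,\ldots,z_n]$. We may replace $G_S$ by its homogeneous part of degree $\deg F_S^b-\deg F^e$.
\end{proof}

\subsection{Denominators with a common zero}\label{zerosec}
We use Koll\'ar's effective Nullstellensatz \cite{Kol} in the following form.

\smallskip
\noindent
\emph{Let $n\geq2$ and $d\geq3$. If the polynomials $F_j$, $j\in T$, have degree at most $d$ and no common zero in $\overline K^{\,n}$, then $1=\sum_{j\in T}H_jF_j$ for some polynomials $H_j$ over $K$ with $\deg(H_jF_j)\leq d^n$.}

\begin{proof}[Proof of Theorem \ref{zeros}(a)]
Consider a fraction $H/F^a$, where $0\leq a_j\leq e_j$, and let $T=\{j:a_j>0\}$. If the $F_j$, $j\in T$, have no common zero, we multiply the fraction by $1=\sum_{j\in T}H_jF_j$. It becomes a sum of fractions in which $|a|$ has dropped by one and the degree of the numerator has increased by at most $d^n$. Starting from $1/F^e$, we reach after at most $|e|$ rounds a sum of fractions $H/F^a$ such that $\deg H\leq|e|d^n$ and the $F_j$, $j\in T$, have a common zero.

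For each of these we have $\sum_{j\in T}a_j/b_j\leq1$, so Theorem \ref{main} applies to $1/F^a$. The sets $S$ that it produces are subsets of $T$, and so the $F_j$, $j\in S$, have a common zero. Multiplying by $H$ and collecting terms gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(b)]
We take Koll\'ar's extremal system \cite{Kol},
\begin{equation}\label{kollar}
\begin{aligned}
F_1&=z_1^d,\\
F_j&=z_{j-1}z_n^{d-1}-z_j^d\qquad(2\leq j\leq n-1),\\
F_n&=z_{n-1}z_n^{d-1}-1 .
\end{aligned}
\end{equation}
These polynomials have no common zero, so only proper subsets $S$ of $\{1,\ldots,n\}$ occur in the decomposition. Use the coordinates $x_0=1/z_n$ and $x_j=z_j/z_n$, $1\leq j\leq n-1$, at infinity, and let $R$ be the local ring at $x=0$. The polynomials $f_j=x_0^dF_j$ are
\[
f_1=x_1^d,\qquad f_j=x_{j-1}-x_j^d\quad(2\leq j\leq n-1),\qquad f_n=x_{n-1}-x_0^d .
\]
The quotient $R/(f_2,\ldots,f_n)$ is the local ring of the $x_0$-line at the origin, and there $f_1=x_0^{d^n}$. Hence $f_1,\ldots,f_n$ is a regular sequence in $R$, and
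\begin{equation}\label{order}
x_0^N\in(f_1^k,f_2,\ldots,f_n)\quad\text{only if}\quad N\geq kd^n .
\end{equation}

Let $\delta$ be the largest of $0$ and the numbers $\deg G_S-\deg F_S^b$. Multiplying \eqref{pf} by $x_0^\delta$ we get
\[
\frac{x_0^{|e|d+\delta}}{f^e}=\sum_S\frac{g_S}{f_S^b},\qquad g_S\in R .
\]
We may enlarge $b$ so that $b_j\geq e_j$ for all $j$. Since each $S$ omits some index,
\[
x_0^{|e|d+\delta}f^{b-e}\in(f_1^{b_1},\ldots,f_n^{b_n}).
\]
As the $f_j$ form a regular sequence, it follows that $x_0^{|e|d+\delta}\in(f_1^{e_1},\ldots,f_n^{e_n})$. By \eqref{order}, $\delta\geq kd^n-|e|d$. The right hand side is positive, so $\delta$ is attained by one of the terms. Finally, $k=|e|-n+1$.
\end{proof}

\subsection{Optimality of the pole orders}
The proof of part (b) below adapts the example in \cite[Section~5]{HJKS} to unequal exponents and irreducible polynomials.

\begin{proof}[Proof of Theorem \ref{sharp}]
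For (a), let $F_j=z_1^{\nu/b_j}$. An independent set has at most one element, so the right hand side of \eqref{pf} has a pole of order at most $\nu$ along $z_1=0$. The left hand side has a pole of order $\nu\sum e_j/b_j>\nu$.

For (b), let $n=m-1\geq2$. Put $\ell_j=z_j$ for $j\leq n$ and $\ell_m=z_1+\cdots+z_n$. Any two of these linear forms are linearly independent. Given a prime $p>\max b_j$, let
\[
a_j=\big\lfloor(p-1)/b_j\big\rfloor,\qquad F_j=\ell_j^{a_j}+\ell_{j+1}^p ,
\]
where $\ell_{m+1}=\ell_1$. Since $1\leq a_j<p$, the exponents $a_j$ and $p$ are coprime, and so $F_j$ is irreducible. The lowest order terms show that the $F_j$ are pairwise non-proportional.

Assume that \eqref{pf} holds. Comparing poles along $F_j=0$ gives $b_j\geq e_j$. Every independent set omits an index, and hence
\[
F^{b-e}\in(F_1^{b_1},\ldots,F_m^{b_m}).
\]
The ideal $J=(z_1^p,\ldots,z_n^p)$ contains all the $\ell_j^p$. Thus $F_j\equiv\ell_j^{a_j}$ modulo $J$, and
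\[
\prod_j\ell_j^{a_j(b_j-e_j)}\in(\ell_1^{a_1b_1},\ldots,\ell_m^{a_mb_m})+J .
\]
Multiplying by $\prod_j\ell_j^{p-a_jb_j}$ gives $\prod_j\ell_j^{p-a_je_j}\in J$, that is,
\[
(z_1+\cdots+z_n)^{p-a_me_m}\in(z_1^{a_1e_1},\ldots,z_n^{a_ne_n}).
\]
The exponent on the left is less than $p$, so every monomial of that degree occurs with a nonzero coefficient. Therefore $p-a_me_m>\sum_{j\leq n}(a_je_j-1)$, or
\[
\sum_{j=1}^m a_je_j<p+n .
\]
This fails for large $p$, since $\frac1p\sum a_je_j$ tends to $\sum e_j/b_j>1$.
\end{proof}

\section{Discussion of results}\label{discussion}

\subsection{The size of a decomposition}
Let $\deg F_j\leq d$ and take $b_j=|e|$. There are at most $m^n$ maximal independent sets, and by \eqref{proper} each $G_S$ has at most $(n|e|d+1)^n$ coefficients. After clearing denominators, \eqref{pf} becomes a system of at most $(m|e|d+1)^n$ linear equations in these coefficients. Theorem \ref{main} guarantees that the system is solvable.

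So for fixed $n$ a decomposition has size polynomial in $|e|$ and $d$. Once the independent sets are listed, it is found by solving one linear system of polynomial size. By Theorem \ref{zeros}(a) the same is true, for fixed $n$, if the factors of each denominator are required to have a common zero. In comparison, the pole orders $(n+1)^{m-n}e_j$ that come from iterating \eqref{hochster} are exponential in the number of factors.

\subsection{Raising the pole orders}
In one variable, coprime factors never force higher poles. In several variables they can.

\begin{ex}
Let $F_1=z_1^2-z_2^2$, $F_2=2z_1z_2$, and $F_3=z_1^2+z_2^2$, in characteristic different from $2$. From $F_1^2+F_2^2=F_3^2$ we get
\[
\frac1{F_1F_2F_3}=\frac{F_1}{F_2F_3^3}+\frac{F_2}{F_1F_3^3},
\]
in agreement with Theorem \ref{main} for $b=(3,3,3)$. By \cite[Section~3]{HJKS}, $F_1F_2F_3\notin(F_1^2,F_2^2,F_3^2)$, so there is no decomposition with $b=(2,2,2)$.
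\end{ex}

\begin{ex}\label{exlinear}
Let $F_1,\ldots,F_m$, $m\geq2$, be pairwise non-proportional linear forms in two variables, and let $e=(1,\ldots,1)$. Then $1/F^e$ is homogeneous of degree $-m$. The homogeneous parts of $G_S/F_S^b$ have degree at least $-\sum_{j\in S}b_j$, and $|S|\leq2$. Thus \eqref{pf} forces $\max b_j\geq m/2$. So also in characteristic zero, and for distinct irreducible factors, the pole order $m$ given by Theorem \ref{main} is optimal up to a factor $2$.
\end{ex}

Even when higher poles can be avoided, it may be very expensive to avoid them.

\begin{ex}
Let $F_1,\ldots,F_n$ be the system \eqref{kollar}, let $F_{n+1}=F_1+\cdots+F_n$, and let $e=(1,\ldots,1)$. Any $n$ of these polynomials are algebraically independent, since $F_1,\ldots,F_n$ are. A decomposition with $b=e$ amounts to an identity $1=\sum_{j=1}^{n+1}G_jF_j$, and such an identity exists by the Nullstellensatz. It can be rewritten as $1=\sum_{j=1}^n(G_j+G_{n+1})F_j$, so by \eqref{order} with $k=1$ some $G_j$ has degree at least $d^n-d$. If a double pole along $F_{n+1}$ is allowed, then constant numerators suffice:
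\[
\frac1{F_1\cdots F_{n+1}}=\sum_{j=1}^n\frac1{F_{n+1}^2\prod_{i\leq n,\,i\neq j}F_i}.
\]
Theorem \ref{main} shows that a modest increase of the pole orders removes the exponential degrees for every system of polynomials.
\end{ex}

Our last example shows that Theorem \ref{integer} does not extend to arbitrary integer polynomials.

\begin{ex}\label{exZ}
Let $F_1=z_1$ and $F_2=z_1+2$. A decomposition of $1/(F_1F_2)$ over $\Z$ would give $F_1^{b_1-1}F_2^{b_2-1}\in(F_1^{b_1},F_2^{b_2})$. This is impossible for every $b$, since $F_1,F_2$ is a regular sequence in the local ring $\Z[z_1]_{(2,z_1)}$.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\begin{thebibliography}{99}

\bibitem{A}\listing{M.\ Andersson}
{The membership problem for polynomial ideals in terms of residue currents}
{Ann.\ Inst.\ Fourier {\bf 56} (2006), 101--119}

\bibitem{AAH}\listing{A.\ Aramova \& L.\ L.\ Avramov \& J.\ Herzog}
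{Resolutions of monomial ideals and cohomology over exterior algebras}
{Trans.\ Amer.\ Math.\ Soc.\ {\bf 352} (2000), 579--594}

\bibitem{Bj}\listing{A.\ Bj\"orner}
{The homology and shellability of matroids and geometric lattices}
{Matroid applications, 226--283, Cambridge University Press, Cambridge, 1992}

\bibitem{BWWXZ}\listing{J.\ B\"ohm \& M.\ Wittmann \& Z.\ Wu \& Y.\ Xu \& Y.\ Zhang}
{IBP reduction coefficients made simple}
{arXiv:2008.13194}

\bibitem{BS}\listing{J.\ Brian\c{c}on \& H.\ Skoda}
{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}
{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A {\bf 278} (1974), 949--951}

\bibitem{CDV}\listing{W.\ Castryck \& J.\ Denef \& F.\ Vercauteren}
{Computing zeta functions of nondegenerate curves}
{Int.\ Math.\ Res.\ Pap.\ 2006, Art.\ ID 72017}

\bibitem{Dan}\listing{V.\ I.\ Danilov}
{The geometry of toric varieties}
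{Russian Math.\ Surveys {\bf 33} (1978), no.~2, 97--154}

\bibitem{EL}\listing{L.\ Ein \& R.\ Lazarsfeld}
{A geometric effective Nullstellensatz}
{Invent.\ Math.\ {\bf 137} (1999), 427--448}

\bibitem{FK}\listing{L.\ Fek\'esh\'azy \& A.\ Kardos}
{LinApart3: efficient algorithm for multivariate partial fraction decomposition with linear denominators}
{arXiv:2606.30708}

\bibitem{GLP}\listing{L.\ Gruson \& R.\ Lazarsfeld \& C.\ Peskine}
{On a theorem of Castelnuovo, and the equations defining space curves}
{Invent.\ Math.\ {\bf 72} (1983), 491--506}

\bibitem{Har}\listing{R.\ Hartshorne}
{Algebraic geometry}
{Graduate Texts in Mathematics {\bf 52}, Springer-Verlag, New York, 1977}

\bibitem{HvM}\listing{M.\ Heller \& A.\ von Manteuffel}
{MultivariateApart: generalized partial fractions}
{arXiv:2101.08283}

\bibitem{HJKS}\listing{M.\ Hochster \& J.\ Jeffries \& N.\ KC \& A.\ K.\ Singh}
{On an ideal membership problem}
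{arXiv:2610.10200}

\bibitem{Kol}\listing{J.\ Koll\'ar}
{Sharp effective Nullstellensatz}
{J.\ Amer.\ Math.\ Soc.\ {\bf 1} (1988), 963--975}

\bibitem{LV}\listing{P.\ Lank \& S.\ Venkatesh}
{Triangulated characterizations of singularities}
{Nagoya Math.\ J.\ (2025)}

\bibitem{Lei}\listing{E.\ K.\ Leinartas}
{Factorization of rational functions of several variables into partial fractions}
{Soviet Math.\ (Iz.\ VUZ) {\bf 22} (1978), no.~10, 35--38}

\bibitem{LT}\listing{J.\ Lipman \& B.\ Teissier}
{Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals}
{Michigan Math.\ J.\ {\bf 28} (1981), 97--116}

\bibitem{MMRS}\listing{L.\ Ma \& P.\ M.\ McDonald \& R.\ R.G.\ \& K.\ Schwede}
{The Brian\c con-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}
{arXiv:2510.11540}

\bibitem{Mey}\listing{C.\ Meyer}
{Transforming differential equations of multi-loop Feynman integrals into canonical form}
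{arXiv:1611.01087}

\bibitem{Ox}\listing{J.\ Oxley}
{Matroid theory}
{second edition, Oxford University Press, Oxford, 2011}

\bibitem{Rai}\listing{A.\ Raichev}
{Leinartas's partial fraction decomposition}
{arXiv:1206.4740}

\bibitem{RW}\listing{A.\ Raichev \& M.\ C.\ Wilson}
{Asymptotics of coefficients of multivariate generating functions: improvements for multiple points}
{Online J.\ Anal.\ Comb.\ {\bf 6} (2011)}

\bibitem{W}\listing{E.\ Wulcan}
{Sparse effective membership problems via residue currents}
{Math.\ Ann.\ {\bf 350} (2011), 661--682}

\end{thebibliography}
\end{document}
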